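\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rep}{rep}
\newcommand{\La}{\Lambda}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title[Auslander varieties and the tame-wild dichotomy]
{Quiver Grassmannians, Auslander varieties and the tame-wild dichotomy}
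\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G60, 16G70, 14M15, 14E08}
\keywords{quiver Grassmannian, Auslander variety, tame-wild dichotomy, stable rationality}

\begin{abstract}
Quiver Grassmannians detect tameness for every finite dimensional algebra over an algebraically closed field. Over a tame algebra, their irreducible components are stably rational. Over a wild algebra, every stable birational class and every singularity type occurs. This answers a question of Ringel up to stable birational equivalence. We also study general Auslander varieties in each representation type.
\end{abstract}

\maketitle

\section{Introduction}

The Auslander bijections \cite{Aus, Rin2} turn morphisms into submodules, and hence into points of projective varieties. It is natural to ask how much these varieties know about the module category, and first of all whether they know its representation type.

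Let us fix the setting. Let $k$ be an algebraically closed field and $\La$ a finite dimensional $k$-algebra. Its modules are finite dimensional left modules. For a module $M$ and a dimension vector $\be$, the \emph{quiver Grassmannian} $\Gr_\be(M)$ is the projective scheme of submodules of $M$ with dimension vector $\be$.

For modules $C$ and $Y$, put $\Gamma(C)=\End_\La(C)$. The right equivalence classes of right $C$-determined morphisms to $Y$ correspond to the $\Gamma(C)^{\rm op}$-submodules of $\Hom_\La(C,Y)$. The schemes $\Gr_\be \Hom_\La(C,Y)$ of such submodules are the \emph{Auslander varieties} of $\La$. Those with $C=\La$ are the quiver Grassmannians. The bijection triangle of Chen \cite{Chen} describes the classes of epimorphisms in a second way, by submodules of $\Ext^1_\La(Y,\tau C)$, where $\tau$ is the Auslander-Reiten translation.

By Drozd's theorem \cite{Dr, CB1}, the algebra $\La$ is either tame or wild, and not both. Here representation-finite algebras count as tame. For path algebras, the dichotomy is visible in the geometry. Every projective variety is a quiver Grassmannian \cite{Rei}, and one may even prescribe the wild acyclic quiver \cite{Rin4}. For Dynkin and affine quivers the geometry is very restricted; see \cite{CEFR, LW}.

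For general algebras this picture breaks down. Ringel \cite{Rin3} proved that every projective variety is an Auslander variety of any \emph{controlled wild} algebra. But he also showed that all quiver Grassmannians of the wild algebra $k[x,y,z]/(x,y,z)^2$ are connected by chains of rational curves. In \cite[Section 5]{Rin3} he asked whether some class of varieties is realized by quiver Grassmannians for all wild algebras and for no tame one. He also asked for a special property of the Auslander varieties of tame algebras, with the aim of characterizing the dichotomy.

Our main result shows that the dichotomy reappears, for all algebras, in the irreducible components. Components carry their reduced structure. Two integral varieties are \emph{stably birational} if they become birational after taking products with affine spaces. A variety is \emph{stably rational} if it is stably birational to a point.

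\vskip 10pt

\noindent {\bf Theorem.} \emph{Let $\La$ be a finite dimensional algebra over an algebraically closed field.
\begin{enumerate}
\item If $\La$ is tame, every irreducible component of every quiver Grassmannian of $\La$ is stably rational.
\item If $\La$ is wild and $V$ is any projective $k$-scheme, some quiver Grassmannian of $\La$ has an open subscheme $\Omega$ with a smooth surjective morphism $\Omega\rightarrow V$. If $V$ is integral, the closure of $\Omega$ is an irreducible component which is stably birational to $V$.
\end{enumerate}}

\vskip 10pt

Thus either one stable birational class occurs, or all of them do. This answers the first question up to stable birational equivalence of components, and it characterizes the dichotomy by the Auslander varieties with $C=\La$. It also shows that Murphy's law in the sense of \cite{Vak} holds for the quiver Grassmannians of every wild algebra. A different recent characterization of tameness, by the Auslander-Reiten translation, is given in \cite{CCWX}.

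For arbitrary $C$ we prove three further results. Over any wild algebra, every connected projective scheme is an Auslander variety. Over a representation-finite algebra, all components of all Auslander varieties are rational. Over a tubular algebra, an elliptic curve can be an Auslander variety, so statement (1) does not extend to all $C$. We do not find a special property shared by all Auslander varieties of all tame algebras; in that literal form, the second question is left open.

Statement (2) is the substantial part. We find an indecomposable module with many self-extensions that are invisible to a second module, through which all its radical endomorphisms factor. We then show that the resulting family of extensions is \emph{open} in a quiver Grassmannian. The use of auxiliary modules to absorb radical morphisms comes from the theory of controlled wild algebras \cite{Han, Rin3}, although we assume only wildness. Counting parameters is a standard tool \cite{Ge}, and minimal families are studied through the Auslander bijections in \cite{Rin2}. The Kronecker module that encodes $V$ is taken from \cite{Rei, Rin5}.

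Section 2 collects facts on families of modules. The self-extensions are produced in Section 3; see Proposition \ref{prop:exist}. Section 4 proves the two halves of the main result, as Theorems \ref{thm:wild} and \ref{thm:tame}. Section 5 contains the consequences and the results for arbitrary $C$.

\section{Families of modules and the Auslander-Reiten duality}

This section explains how a quiver Grassmannian can force Hom spaces to vary flatly, and recalls how to count parameters.

Throughout, $R$ is a finitely generated commutative $k$-algebra, and unadorned tensor products are over $k$. A \emph{family} over $R$ is a $\La\otimes R$-module which is finitely generated projective over $R$. A $\La$-module $N$ is identified with the constant family $N\otimes R$. We use the same language over schemes.

Let $\cE$ and $\cF$ be families. The functor $P\mapsto \Hom_{\La\otimes R}(\cE,\cF\otimes_RP)$ on $R$-modules is the kernel of $\theta\otimes_RP$, for a map $\theta$ between finitely generated projective $R$-modules. Hence
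\[
\Hom_{\La\otimes R}(\cE,\cF\otimes_RP)\simeq \Hom_R(\sH(\cE,\cF),P),\qquad \sH(\cE,\cF)=\Coker\theta^*.
\]
The module $\sH(\cE,\cF)$ commutes with base change. We call the pair $(\cE,\cF)$ \emph{flat} if $\sH(\cE,\cF)$ is projective. In that case $\Hom(\cE,\cF)$ is a vector bundle which commutes with base change; in particular, every morphism between the fibres at a closed point lifts to $R$. If $R$ is reduced, flatness just means that the dimension of the Hom space between the fibres is locally constant.

By Yoneda's lemma, a functor with a finite filtration whose factors have the form $\Hom_R(Q,-)$ is the direct sum of these factors. We will use this repeatedly.

\begin{lem}\label{lem:AR}
Let $N$ be a module and $\cE$ a family. Then $(N,\cE)$ is flat if and only if $(\cE,\tau N)$ is flat. The difference of the ranks depends only on $N$ and on the dimension vector of $\cE$.
\end{lem}

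\begin{proof}
Take a minimal projective presentation $P_1\rightarrow P_0\rightarrow N\rightarrow 0$, and consider $\theta\colon \Hom_\La(P_0,\cE)\rightarrow\Hom_\La(P_1,\cE)$. Then $\sH(N,\cE)=\Coker\theta^*$. The module $\tau N$ is the kernel of $\nu P_1\rightarrow \nu P_0$, where $\nu$ is the Nakayama functor. Since $\sH(\cE,\nu P_i)=\Hom_\La(P_i,\cE)$, we get $\sH(\cE,\tau N)=\Coker\theta$. Each of the two cokernels is projective exactly when the image of $\theta$ is a direct summand. The statement on ranks follows as well.
\end{proof}

\begin{lem}\label{lem:open}
Let $M_0$ be a module and $h\geq 1$. The submodules $E\subseteq M_0^h$ whose $h$ projections form a basis of $\Hom_\La(E,M_0)$ are the closed points of an open subscheme $\Omega_0$ of $\Gr_\be(M_0^h)$. Let $\cE$ be the tautological family on $\Omega_0$. Then $(\cE,M')$ is flat for every direct summand $M'$ of $M_0$.
\end{lem}

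\begin{proof}
The tautological inclusion corresponds to a map $\sH(\cE,M_0)\rightarrow\mathcal{O}^h$. The stated condition says that it is bijective on the fibre at $E$. Near such a point the map is surjective, hence locally split, and its kernel vanishes by Nakayama's lemma. So the condition is open, and $\sH(\cE,M_0)$ is free on $\Omega_0$.
\end{proof}

Let an algebraic group act on a variety, and let $\cX$ be a stable constructible subset. Write $\cX_o$ for the set of its points whose orbit has dimension $o$. The \emph{number of parameters} is $\mu(\cX)=\max_o(\dim\cX_o-o)$. For a finite union it is the maximum of the numbers for the pieces, and it is additive for products.

\begin{lem}\label{lem:par}
Let $\cX$ and $\cY$ be stable constructible sets for groups $G$ and $G'$. Let $\cR\subseteq\cX\times\cY$ be a $G\times G'$-stable constructible subset which projects onto $\cX$. If the fibre of $\cR$ over each point of $\cY$ has at most $c$ parameters, then $\mu(\cX)\leq\mu(\cY)+c$.
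\end{lem}

\begin{proof}
The set $\cR\cap(\cX_o\times\cY_{o'})$ has dimension at most $\dim\cY_{o'}+o+c$. Its nonempty fibres over $\cX_o$ have dimension at least $o'$. So its image in $\cX_o$ has dimension at most $\mu(\cY)+o+c$. Finitely many such images cover $\cX_o$.
\end{proof}

\section{Relative self-extensions over wild algebras}

We now construct the modules on which the main result rests, and compute the morphisms between their extensions.

In this section $\La$ is \emph{wild}. This means that there is a $\La$-$k\langle x,y\rangle$-bimodule, free of some finite rank $r$ on the right, whose tensor functor preserves indecomposability and isomorphism classes of finite dimensional modules. In particular, non-isomorphic modules have non-isomorphic images.

For modules $U$ and $T$, we set
\[
\bE_T(U)=\{\xi\in\Ext^1_\La(U,U)\mid \xi.\beta=0=\alpha.\xi \mbox{ for all } \beta\colon T\rightarrow U,\ \alpha\colon U\rightarrow T\}.
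\]
Here $\xi.\beta$ is the pullback and $\alpha.\xi$ the pushout. These are the self-extensions that stay exact under both $\Hom_\La(T,-)$ and $\Hom_\La(-,T)$.

\begin{prop}\label{prop:exist}
For each $m\geq 1$ there are an indecomposable module $U$ and a module $T$ such that every non-invertible endomorphism of $U$ factors through $T$, and $\dim\bE_T(U)>m$.
\end{prop}

\begin{proof}
Let $\rep_d$ be the variety of $d$-dimensional $\La$-modules, with its ${\rm GL}_d$-action, and put $\mu(d)=\mu(\rep_d)$. All subsets and relations below are given by first-order conditions on matrices, so they are constructible.

Pairs of $n\times n$ matrices have at least $n^2$ parameters. Relate such a pair to the modules isomorphic to its image under the tensor functor. Lemma \ref{lem:par} with $c=0$ gives $\mu(rn)\geq n^2$. So there is a smallest $d$ with $\mu(d)>md$.

For $d=d'+d''$ with $d',d''>0$, Lemma \ref{lem:par} shows that the direct sums of modules of dimensions $d'$ and $d''$ have at most $\mu(d')+\mu(d'')\leq md$ parameters. Hence the indecomposable modules in $\rep_d$ have more than $md$ parameters.

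For a module $T$, let $\cX_T\subseteq\rep_d$ be the set of indecomposable modules whose non-invertible endomorphisms all factor through $T$. If $U\in\rep_d$ is indecomposable and $J$ is the radical of $\End_\La(U)$, then $U\in\cX_{JU}$. Moreover $\dim JU<d$, since $J$ is nilpotent. So for some $d'<d$, the union of the sets $\cX_T$ with $T\in\rep_{d'}$ has more than $md$ parameters. Since $\mu(d')\leq m(d-1)$, Lemma \ref{lem:par} provides a single module $T$ with $\mu(\cX_T)>m$.

Thus for some $o$ there is a locally closed reduced subvariety $\cY\subseteq(\cX_T)_o$, irreducible of dimension greater than $o+m$. After shrinking it, we may assume that $\dim\Hom_\La(T,-)$ and $\dim\Hom_\La(-,T)$ are constant on $\cY$. Choose $U\in\cY$. A tangent vector to $\cY$ at $U$ is a family $\cE$ over $k[\epsilon]$, and gives a self-extension $0\rightarrow U\rightarrow\cE\rightarrow U\rightarrow0$. The kernel of the resulting linear map to $\Ext^1_\La(U,U)$ consists of inner derivations. These form a space of dimension $d^2-\dim\End_\La(U)=o$. So the image has dimension greater than $m$.

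The pairs $(T,\cE)$ and $(\cE,T)$ are flat, by base change from $\cY$. Hence each $T\rightarrow U$ lifts to $\cE$. Each $U\rightarrow T$ lifts to a morphism $\cE\rightarrow T\otimes k[\epsilon]$, whose $\epsilon$-component extends the given map on the submodule $\epsilon\cE\simeq U$. So the image lies in $\bE_T(U)$.
\end{proof}

Fix such $U$ and $T$. Write $\bE=\bE_T(U)$ and $\End_\La(U)=k\oplus J$, with $J$ the radical. Since every element of $J$ factors through $T$, we have
\begin{align}\label{equ:kill}
J.\bE=0=\bE.J.
\end{align}

A \emph{Kronecker module} over $R$ is a triple $X=(X_1,X_2,\varphi_X)$ of two $R$-modules and an $R$-linear map $\varphi_X\colon X_1\rightarrow\bE\otimes X_2$. It is a \emph{Kronecker family} if $X_1$ and $X_2$ are finitely generated projective. For two Kronecker families, $\sH(X,N)$ is defined as in Section 2.

Lift $\bE$ linearly to the space of derivations $\La\rightarrow\End_k(U)$. Then $\varphi_X$ defines a triangular action of $\La$ on $(U\otimes X_2)\oplus(U\otimes X_1)$. This gives a functor $F$ with exact sequences
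\[
0\longrightarrow U\otimes X_2\stackrel{i_X}\longrightarrow FX\stackrel{p_X}\longrightarrow U\otimes X_1\longrightarrow0.
\]
It commutes with tensor products over $R$. For a Kronecker family, the class of this sequence is $\varphi_X$, viewed in $\Ext^1_\La(U,U)\otimes\Hom_R(X_1,X_2)$. The definition of $\bE$ gives two lifting properties. For $Q$ finitely generated projective, any morphism $T\otimes Q\rightarrow U\otimes X_1$ lifts along $p_X$. If $X$ is a Kronecker family, any morphism $U\otimes X_2\rightarrow T\otimes P$ extends along $i_X$.

\begin{lem}\label{lem:hom}
Let $X$ and $N$ be Kronecker families with $\varphi_N$ split injective. Then the following statements hold:
\begin{enumerate}
\item each morphism $f\colon FX\rightarrow FN$ satisfies $p_Nfi_X\in J\otimes\Hom_R(X_2,N_1)$;
\item $\sH(FX,FN)\simeq\sH(X,N)\oplus Q$, where $Q$ is projective and its rank depends only on the ranks of $X_1,X_2,N_1,N_2$.
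\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be an $R$-module and put $N'=N\otimes_RP$. Then $\varphi_{N'}$ is injective. For $f\colon FX\rightarrow FN'$, write $p_{N'}fi_X=1\otimes g+g'$ with $g'\in J\otimes\Hom_R(X_2,N'_1)$. This morphism lifts along $p_{N'}$, so the pullback of $FN'$ along it splits. By \eqref{equ:kill} the class of the pullback is $\varphi_{N'}g$. Hence $g=0$, which proves (1).

Conversely, consider $j\otimes g$ with $j\in J$ and $g\colon X_2\rightarrow N'_1$. Write $j=\beta\alpha$ with $\alpha\colon U\rightarrow T$ and $\beta\colon T\rightarrow U$. Extend $\alpha\otimes 1$ to $FX\rightarrow T\otimes X_2$, and lift $\beta\otimes g$ to $T\otimes X_2\rightarrow FN'$. The composite $f$ satisfies $p_{N'}fi_X=j\otimes g$. So the map $f\mapsto p_{N'}fi_X$ has image $J\otimes\Hom_R(X_2,N'_1)$.

An element of its kernel induces a pair $f_s\in\End_\La(U)\otimes\Hom_R(X_s,N'_s)$, $s=1,2$. A pair occurs if and only if $f_2.\varphi_X=\varphi_{N'}.f_1$. By \eqref{equ:kill}, this says that the scalar components form a morphism $X\rightarrow N'$, while the components in $J$ are arbitrary. Finally, the morphisms inducing the zero pair form $\End_\La(U)\otimes\Hom_R(X_1,N'_2)$.

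We have obtained a filtration which is functorial in $P$. One factor is represented by $\sH(X,N)$, and the others by projective modules of the required ranks. This proves (2).
\end{proof}

Let $\xi\in\bE\otimes R$ be \emph{unimodular}, that is, $\lambda(\xi)=1$ for some $R$-linear form $\lambda$. We set $X_\xi=(R,R,\xi)$ and $E(\xi)=FX_\xi$. So $E(\xi)$ is a self-extension of $U\otimes R$.

\begin{lem}\label{lem:E}
The pairs $(T,E(\xi))$, $(E(\xi),T)$, $(U,E(\xi))$ and $(E(\xi),E(\xi))$ are flat, with ranks independent of $\xi$. If $\xi'$ is unimodular and $E(\xi)\simeq E(\xi')$, then $R\xi=R\xi'$.
\end{lem}

\begin{proof}
The first two pairs are flat by the lifting properties. For the other two, apply Lemma \ref{lem:hom}, noting that $U\otimes R=F(0,R,0)$ and that $\sH((0,R,0),X_\xi)\simeq R\simeq\sH(X_\xi,X_\xi)$.

A morphism $X_\xi\rightarrow X_{\xi'}\otimes_RP$ is a pair $z_1,z_2\in P$ with $\xi z_2=\xi'z_1$. Applying $\lambda$ gives $z_2=\lambda(\xi')z_1$. Thus $\sH(X_\xi,X_{\xi'})=R/\mathfrak{a}$, where $\mathfrak{a}$ is generated by the coordinates of $\xi'-\lambda(\xi')\xi$. If $E(\xi)\simeq E(\xi')$, then Lemma \ref{lem:hom} shows that $R/\mathfrak{a}$ is projective of rank one. So $\mathfrak{a}=0$.
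\end{proof}

Now let $V$ be a nonempty projective scheme. A Veronese embedding realizes it as a scheme-theoretic intersection of quadrics in some projective space, and hence in every larger one. By Proposition \ref{prop:exist}, we may choose $U$ and $T$ so that $V$ lies in the space $\mathbb{P}(\bE)$ of lines in $\bE$, with equations $b_l(x,x)=0$ for some bilinear forms $b_l$ on $\bE$.

Let $N_1\subseteq\bE\otimes\bE$ be the space of symmetric tensors killed by all $b_l$. From now on, $N$ is the Kronecker module $(N_1,\bE,{\rm inc})$ over $k$. For a unimodular $\xi$, let $I(\xi)\subseteq R$ be the ideal generated by the $b_l(\xi,\xi)$. It vanishes exactly when $\xi$ defines an $R$-point of $V$.

\begin{lem}\label{lem:V}
We have $\sH(E(\xi),FN)\simeq R/I(\xi)\oplus Q$, with $Q$ projective of rank independent of $\xi$. If $R=k$ and $[\xi]\in V$, there are a monomorphism $u\colon E(\xi)\rightarrow FN$ and a linear form $\ell$ on $N_1$ such that $(1\otimes\ell)p_Nu=p_{X_\xi}$.
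\end{lem}

\begin{proof}
A morphism $X_\xi\rightarrow N\otimes P$ is an element $y\in\bE\otimes P$ with $\xi\otimes y\in N_1\otimes P$. Symmetry of this tensor means that $y=\xi z$, where $z=\lambda(y)\in P$. The remaining equations say that $I(\xi)z=0$. So $\sH(X_\xi,N)=R/I(\xi)$, and Lemma \ref{lem:hom} applies. For the last statement, apply $F$ to the morphism given by $y=\xi$, and choose $\ell$ with $\ell(\xi\otimes\xi)=1$.
\end{proof}

\section{Quiver Grassmannians and a dichotomy theorem}

Here we prove the main result, beginning with the wild case.

Keep $U,T,V$ and $N$ as above. Let $\cU=F(\mathcal{O}(-1),\mathcal{O},{\rm inc})$ be the tautological self-extension on $V$. Locally it has the form $E(\xi)$. We set
\[
M_0=FN\oplus T\oplus\tau T\oplus\tau U.
\]
By Lemmas \ref{lem:AR}, \ref{lem:E} and \ref{lem:V}, the pair $(\cU,M_0)$ is flat of some constant rank $h$. Put $M=M_0^h$, and let $\be$ be twice the dimension vector of $U$. Let $\Omega_0\subseteq\Gr_\be(M)$ and $\cE$ be as in Lemma \ref{lem:open}. By that lemma and Lemma \ref{lem:AR}, the four pairs
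\begin{align}\label{equ:four}
(\cE,FN),\quad(\cE,T),\quad(T,\cE),\quad(U,\cE)
\end{align}
are flat on $\Omega_0$.

The next result says that inside $\Omega_0$, a member of $\cU$ can only deform to members of $\cU$.

\begin{prop}\label{prop:local}
Let $z$ be a closed point of $\Omega_0$ with $\cE_z\simeq E(\xi)$ for some $[\xi]\in V$. Then $z$ has an affine open neighbourhood $\Spec R$ on which $\cE\simeq E(\tilde\xi)$, for a unimodular $\tilde\xi\in\bE\otimes R$ with $I(\tilde\xi)=0$.
\end{prop}

\begin{proof}
Take an affine neighbourhood $\Spec R$ of $z$, to be shrunk as needed, and let $\mathfrak{m}$ be the ideal of $z$. Identify $\cE_z$ with $E(\xi)$, with its maps $i\colon U\rightarrow\cE_z$ and $p\colon\cE_z\rightarrow U$. Take $u$ and $\ell$ from Lemma \ref{lem:V}. By \eqref{equ:four}, the morphisms $i$ and $u$ lift to
\[
\tilde\imath\colon U\otimes R\longrightarrow\cE,\qquad \tilde u\colon\cE\longrightarrow FN\otimes R.
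\]
Then $\tilde p=(1\otimes\ell)p_N\tilde u$ lifts $p$. Lemma \ref{lem:hom}(1), applied to $\tilde u\tilde\imath$, shows that $\tilde p\tilde\imath$ lies in $J\otimes R$. Since $pi=0$, we can write
\[
\tilde p\tilde\imath=\sum_s r_s\beta_s\alpha_s,\qquad r_s\in\mathfrak{m},\quad \alpha_s\colon U\rightarrow T,\quad\beta_s\colon T\rightarrow U.
\]

Consider the map
\begin{align}\label{equ:onto1}
\tilde p_*\colon\Hom_{\La\otimes R}(T\otimes R,\cE)\longrightarrow\Hom_\La(T,U)\otimes R.
\end{align}
It is onto modulo $\mathfrak{m}$, because $\xi\in\bE$ and $(T,\cE)$ is flat. So we may assume that it is onto. Lift each $\beta_s$ to $\tilde\beta_s\colon T\otimes R\rightarrow\cE$, and replace $\tilde\imath$ by $\tilde\imath-\sum_sr_s\tilde\beta_s\alpha_s$. The new map still lifts $i$, and now $\tilde p\tilde\imath=0$. The complex
\[
0\longrightarrow U\otimes R\stackrel{\tilde\imath}\longrightarrow\cE\stackrel{\tilde p}\longrightarrow U\otimes R\longrightarrow0
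\]
consists of projective $R$-modules and is exact at $z$, so we may assume that it is exact. Let $\tilde\xi\in\Ext^1_\La(U,U)\otimes R$ be its class. It specializes to $\xi$, so we may assume that it is unimodular.

Since $(\cE,T)$ is flat, we may likewise assume that
\begin{align}\label{equ:onto2}
\tilde\imath^*\colon\Hom_{\La\otimes R}(\cE,T\otimes R)\longrightarrow\Hom_\La(U,T)\otimes R
\end{align}
is onto. The surjectivity of \eqref{equ:onto1} and \eqref{equ:onto2} means that $\tilde\xi\in\bE\otimes R$. Thus $\cE\simeq E(\tilde\xi)$. As $(\cE,FN)$ is flat, Lemma \ref{lem:V} shows that $R/I(\tilde\xi)$ is projective. Since $I(\tilde\xi)\subseteq\mathfrak{m}$, this ideal vanishes near $z$.
\end{proof}

\begin{thm}\label{thm:wild}
Let $\La$ be wild and $V$ a nonempty projective scheme. Then there are an open subscheme $\Omega$ of a quiver Grassmannian of $\La$ and surjective morphisms
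\[
\widetilde\Omega\stackrel{q}\longrightarrow\Omega\stackrel{\pi}\longrightarrow V
\]
such that $q$ and $\pi q$ exhibit $\widetilde\Omega$ as an open subscheme of a vector bundle over $\Omega$ and over $V$, respectively. In particular, $\pi$ is smooth. If $V$ is integral, the closure of $\Omega$ is an irreducible component stably birational to $V$.
\end{thm}

\begin{proof}
Let $\Omega\subseteq\Omega_0$ be the union of the neighbourhoods in Proposition \ref{prop:local}. On each of them, $\tilde\xi$ defines a morphism to $V$. These morphisms agree on overlaps by Lemma \ref{lem:E}. They glue to $\pi\colon\Omega\rightarrow V$, and $\cE$ is locally isomorphic to $\pi^*\cU$.

Let $\widetilde\Omega\rightarrow V$ be the bundle of bases of the vector bundle $\Hom(\cU,M_0)$. It is open in $\Hom(\cU,M)$ and surjects onto $V$. An $R$-point of $\widetilde\Omega$ is a point $v\in V(R)$ together with a morphism $\iota\colon v^*\cU\rightarrow M\otimes R$ whose components form a basis. By Lemma \ref{lem:V}, each fibre of $\cU$ embeds in $M_0$, so $\iota$ is injective on all fibres. Its image is therefore an $R$-point of $\Omega_0$, and it lies in $\Omega$. This defines $q$. Lemma \ref{lem:E} gives $\pi q(v,\iota)=v$.

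Consequently, an $R$-point of $\widetilde\Omega$ is the same thing as an $R$-point of $\Omega$ together with an isomorphism between the pullbacks of $\pi^*\cU$ and $\cE$. These two families are locally isomorphic, so they form a flat pair by Lemma \ref{lem:E}. Hence $q$ identifies $\widetilde\Omega$ with the open subscheme of isomorphisms in the vector bundle $\Hom(\pi^*\cU,\cE)$, and $q$ is surjective.

Both $q$ and $\pi q$ are smooth and surjective, so the same holds for $\pi$. If $V$ is integral, then so are $\widetilde\Omega$ and $\Omega$, and all three are stably birational. The closure of an irreducible open subset is an irreducible component.
\end{proof}

For tame algebras, we need the following form of the parametrization of modules, due to Crawley-Boevey; see \cite{CB1} and \cite[Section 5]{CB2}. For each $d$, there are finitely many algebras $R_j=k[x,g_j^{-1}]$ and $\La$-$R_j$-bimodules $B_j$, free of finite rank over $R_j$, with two properties. Each functor $B_j\otimes_{R_j}-$ preserves indecomposability and isomorphism classes of finite dimensional modules. All but finitely many indecomposable $\La$-modules of dimension at most $d$ lie in the image of one of these functors.

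\begin{thm}\label{thm:tame}
If $\La$ is tame, each irreducible component $Z$ of a quiver Grassmannian $\Gr_\be(M)$ is stably rational.
\end{thm}

\begin{proof}
Let $d$ be the dimension of the modules with dimension vector $\be$, and take $B_j$ as above. Localizing $R_j$ removes only finitely many indecomposable modules of dimension at most $d$. So we may assume that each $\sH(B_j,M)$ is projective over $R_j$. If $X$ is a family of $R_j$-modules over $R$, adjunction gives
\[
\sH(B_j\otimes_{R_j}X,M)\simeq\sH(B_j,M)\otimes_{R_j}X,
\]
which is projective over $R$.

Each module of dimension vector $\be$ has the form $U_0\oplus\bigoplus_jB_j\otimes_{R_j}X_j$, where $U_0$ belongs to a finite list and $X_j$ is given by a square matrix. So these modules belong to finitely many families $\cU$ over open subsets of affine spaces, with $(\cU,M)$ flat. For each family, the monomorphisms form an open subset of the vector bundle $\Hom(\cU,M)$, and this subset maps to $\Gr_\be(M)$. The images cover $\Gr_\be(M)$, so $Z$ is the closure of one of them. A general matrix has distinct eigenvalues. Hence a general point of $Z$ is the direct sum of a fixed module $U_0$ and of modules $B_j(a)=B_j\otimes_{R_j}R_j/(x-a)$ with general parameters $a$.

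Suppose that $i\neq j$ and that $B_i(a)$ is isomorphic to some $B_j(a')$ for infinitely many $a$. By constructibility, this holds for almost all $a$, and we can eliminate $B_i$ from the description. After such eliminations and further localizations, the modules $B_j(a)$ are pairwise non-isomorphic. Let $n_j$ be the number of summands of type $j$. Let $S$ be the variety of tuples $(f_j)$, where $f_j$ is a monic polynomial of degree $n_j$ with distinct roots in $\Spec R_j$. It is open in an affine space, and carries the family
\[
\cU=U_0\oplus\bigoplus_jB_j\otimes_{R_j}R_j/(f_j).
\]
Let $\widetilde Z$ be the variety of monomorphisms in $\Hom(\cU,M)$. It is rational. Its image in $\Gr_\be(M)$ is irreducible and contains a dense subset of $Z$. We thus have a dominant morphism $q\colon\widetilde Z\rightarrow Z$ and a projection $\rho\colon\widetilde Z\rightarrow S$.

The members of $\cU$ are pairwise non-isomorphic, by the Krull-Schmidt theorem. So the fibre of $q$ through $(s,\iota)$ is $\{s\}\times\iota\,{\rm Aut}(\cU_s)$. A nonzero tangent vector to $S$ moves some root $a$. The associated self-extension of $\cU_s$ does not split, since $B_j\otimes_{R_j}R_j/(x-a)^2$ is indecomposable. It follows that the kernel of $dq$ at $(s,\iota)$ is $\iota\End_\La(\cU_s)$, which has the dimension of the fibre. Therefore $q$ is separable.

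Since $\rho$ is constant on the fibres of $q$, we have $\rho=\pi q$ for a rational map $\pi$ from $Z$ to $S$; see \cite[AG 18.2]{Bor}. Let $\cE$ be the tautological family on $Z$. Over a dense open subset of $Z$, the pair $(\pi^*\cU,\cE)$ is flat, and $\widetilde Z$ is the variety of isomorphisms in $\Hom(\pi^*\cU,\cE)$. So $\widetilde Z$ is birational to the product of $Z$ with an affine space.
\end{proof}

\section{Consequences and general Auslander varieties}

We first record what the dichotomy says about representation type, and then turn to Auslander varieties with arbitrary $C$. A \emph{singularity type} is a class of pointed $k$-schemes of finite type, for the equivalence relation generated by smooth morphisms; compare \cite{Vak}.

\begin{cor}
The following statements are equivalent:
\begin{enumerate}
\item $\La$ is wild;
\item some quiver Grassmannian of $\La$ has an irreducible component which is not unirational;
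\item every integral variety is stably birational to an irreducible component of a quiver Grassmannian of $\La$.
\end{enumerate}
If they hold, every singularity type occurs on a quiver Grassmannian of $\La$.
\end{cor}

\begin{proof}
Every affine scheme of finite type is open in a projective scheme. So Theorem \ref{thm:wild} gives ``$(1)\Rightarrow(3)$'' and the last statement. For ``$(3)\Rightarrow(2)$'', take an elliptic curve. The implication ``$(2)\Rightarrow(1)$'' follows from Theorem \ref{thm:tame} and Drozd's theorem.
\end{proof}

With arbitrary $C$, the realization can be made exact. For controlled wild algebras and projective varieties, this is \cite[Proposition 1]{Rin3}.

\begin{prop}
If $\La$ is wild, every connected projective scheme $V$ is isomorphic to an Auslander variety $\Gr_\be\Hom_\La(C,U)$ with $U$ indecomposable.
\end{prop}

\begin{proof}
Take $U,T,N$ as in Section 3, and set $K=U\oplus T\oplus\tau T\oplus FN$. An exact sequence stays exact under $\Hom_\La(T,-)$ if and only if it stays exact under $\Hom_\La(-,\tau T)$; see \cite[IV.4]{ARS}. So $\bE$ consists of the classes killed by all morphisms $U\rightarrow T\oplus\tau T$.

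For a unimodular $\xi\in\bE\otimes R$, consider the connecting map
\[
\theta_\xi\colon\Hom_\La(U,FN)\otimes R\longrightarrow\Ext^1_\La(U,FN)\otimes R,\qquad f\mapsto f.\xi.
\]
The long exact sequence shows that $\sH(E(\xi),FN)$ is the direct sum of $\Coker\theta_\xi^*$ and a free module of rank $\dim\Hom_\La(U,FN)$. By Lemma \ref{lem:V}, there is an integer $r$ such that $\theta_\xi$ has rank $r$ at the closed points mapping to $V$, and rank $r+1$ at the others. Moreover, its image is a direct summand of rank $r$ if and only if $I(\xi)=0$.

Let $\mathcal{G}$ be the scheme of $\Gamma(K)$-submodules $L$ of $\Ext^1_\La(U,K)$ whose components at the four displayed summands of $K$ have dimensions $1,0,0,r$. Consider an $R$-point $L$. Locally its first component is $R\xi$ with $\xi$ unimodular. The vanishing of the next two components gives $\xi\in\bE\otimes R$. The last component contains the image of $\theta_\xi$. Since $\theta_\xi$ has rank at least $r$ everywhere, the two are equal. So $I(\xi)=0$, and $L$ is generated by $\xi$. Conversely, if $I(\xi)=0$, then $\xi$ generates an $R$-point of $\mathcal{G}$. Hence $\mathcal{G}\simeq V$. Since $V$ is connected, $\mathcal{G}$ is a single Grassmannian $\Gr_{\be'}\Ext^1_\La(U,K)$.

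The Auslander-Reiten duality makes $\Ext^1_\La(U,K)$ dual to $\underline{\Hom}_\La(\tau^{-1}K,U)$. Taking orthogonal complements, which is the bijection $\gamma_{K,U}$ of \cite{Chen}, identifies their Grassmannians. Put $C=\tau^{-1}K\oplus\La$. The submodules of $\underline{\Hom}_\La(\tau^{-1}K,U)$ correspond to the submodules of $\Hom_\La(C,U)$ whose component at $\La$ is all of $U$. This is a condition on the dimension vector, so $\mathcal{G}$ is an Auslander variety.
\end{proof}

At the other extreme, rationality holds for every $C$. The proof is modelled on the use of Hecke correspondences in \cite{Nak}.

\begin{prop}
If $\La$ is representation-finite, every Auslander variety is, as a reduced variety, a finite disjoint union of smooth rational locally closed subvarieties. In particular, its irreducible components are rational.
\end{prop}

\begin{proof}
View $W=\Hom_\La(-,Y)$ as a functor of finite length on the module category. For a subfunctor $L$, define $L\subseteq L^+\subseteq W$ by $L^+/L=\soc(W/L)$.

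Let $X$ be indecomposable, with minimal left almost split morphism $X\rightarrow X'$ and cokernel $X''$. The sequence $0\rightarrow W(X'')\rightarrow W(X')\rightarrow W(X)$ is exact. The value of ${\rm top}\,L$ at $X$ is the cokernel of $L(X')\rightarrow L(X)$. The kernel of this map is $L(X')\cap W(X'')$. It equals $L^+(X'')$, since $X'\rightarrow X''$ is right almost split or $X''=0$. Hence
\begin{align}\label{equ:top}
\dim({\rm top}\,L)(X)=\dim L(X)-\dim L(X')+\dim L^+(X'').
\end{align}

Let $\mathcal{S}(\be_0,\dots,\be_n)$ be the set of subfunctors $L_0$ for which the chain defined by $L_{i+1}=L_i^+$ has dimension vectors $\be_i$ and ends with $L_n=W$. Each $L_{i+1}$ is the kernel of a linear map depending algebraically on $L_i$. So this set is locally closed, and the $L_i$ are subbundles over it.

By \eqref{equ:top}, the top of $L_1$ has constant dimension vector on $\mathcal{S}(\be_1,\dots,\be_n)$. The subfunctors $L_0\subseteq L_1$ with semisimple quotient of dimension vector $\be_1-\be_0$ therefore form a product of Grassmann bundles over it. The condition $L_0^+=L_1$ is open there. By induction, every nonempty $\mathcal{S}(\be_0,\dots,\be_n)$ is smooth and rational.

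A submodule $L$ of $\Hom_\La(C,Y)$ extends to a largest subfunctor $L_0$ of $W$, given by
\[
L_0(X)=\{f\colon X\rightarrow Y\mid f\phi\in L \mbox{ for all } \phi\colon C\rightarrow X\}.
\]
The subfunctors obtained in this way are those for which $\soc(W/L_0)$ is supported at summands of $C$. This is a condition on $\be_1-\be_0$. Fixing $(\be_0,\dots,\be_n)$ defines a locally closed subset of the Auslander variety. On it, $L\mapsto L_0$ is a morphism to $\mathcal{S}(\be_0,\dots,\be_n)$, whose inverse is evaluation at $C$.
\end{proof}

The last result shows that the restriction to $C=\La$ in Theorem \ref{thm:tame} cannot be dropped. It was suggested by Kontsevich's computation of Hecke operators on the projective line with four marked points \cite{Kon}.

\begin{prop}
Suppose that ${\rm char}\,k\neq2$. Then some tame algebra has a smooth curve of genus one as an Auslander variety.
\end{prop}

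\begin{proof}
Let $\mathbf{E}$ be an elliptic curve, with involution $\sigma=-1$ and quotient map $x\mapsto\bar x$ to $\mathbb{P}^1$. The $\sigma$-equivariant coherent sheaves form the category of coherent sheaves on a weighted projective line of type $(2,2,2,2)$; see \cite[Example 5.8]{GL}. This category has a tilting bundle $\mathcal{T}$ whose endomorphism algebra is a tubular canonical algebra \cite{GL}, and such an algebra is tame \cite{Rin1}. The functor $\Hom(\mathcal{T},-)$ is fully faithful on the sheaves killed by $\Ext^1(\mathcal{T},-)$. Any finitely many sheaves acquire this property after an ample twist. Passing to dual modules, we see that it suffices to find equivariant sheaves $K$ and $C$ such that some Grassmannian of the $\End(C)$-module $\Hom(K,C)$ is a curve of genus one.

Choose general line bundles $\mathcal{K}$ and $\mathcal{L}$ on $\mathbf{E}$, of degrees $0$ and $2$, and general points $x_1,x_2$. Consider the equivariant sheaves
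\[
K=\mathcal{K}\oplus\sigma^*\mathcal{K},\quad C_0=\mathcal{L}\oplus\sigma^*\mathcal{L},\quad C_j=\mathcal{O}_{x_j}\oplus\mathcal{O}_{-x_j}\ \ (j=1,2),
\]
and put $C=C_0\oplus C_1\oplus C_2$. Each summand has endomorphism ring $k$, and the only other morphisms between summands go from $C_0$ to $C_j$.

Set $\mathcal{A}=\mathcal{L}\otimes\mathcal{K}^{-1}$ and $\mathcal{B}=\mathcal{L}\otimes\sigma^*\mathcal{K}^{-1}$. Let $a,b\in\mathbf{E}$ be the sums of their divisors. By generality, $2a\neq0$, $2b\neq0$ and $a\neq\pm b$. The equivariant morphisms $K\rightarrow C_0$ are the matrices
\[
\phi=\begin{pmatrix}u&v\\ \sigma^*v&\sigma^*u\end{pmatrix},\qquad u\in H^0(\mathcal{A}),\quad v\in H^0(\mathcal{B}),
\]
which form a space of dimension four. The induced map $\Hom(C_0,C_j)\rightarrow\Hom(K,C_j)$ is the transpose of the $2\times2$ matrix $\phi(x_j)$. Its four entries are independent linear forms in $(u,v)$, because $a,b\neq 0$ and $x_j\neq-x_j$. So $\phi(x_j)\neq0$ for $\phi\neq0$. It follows that $\Gr_{(1,1,1)}\Hom(K,C)$ is the intersection of the two quadrics $\det\phi(x_j)=0$ in $\mathbb{P}^3$.

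We have $\det\phi=u\,\sigma^*u-v\,\sigma^*v$. Both terms lie in the three dimensional space $H$ of sections pulled back from $\mathcal{O}_{\mathbb{P}^1}(2)$. If $u$ has divisor $(p)+(a-p)$, then $u\,\sigma^*u$ corresponds to the divisor $(\bar p)+(\overline{a-p})$. The four lifts of this divisor have sums $\pm a$ and $\pm(2p-a)$. For general $p$, exactly one of these equals $a$, and none equals $b$. So $u\mapsto u\,\sigma^*u$ maps $\mathbb{P}H^0(\mathcal{A})$ birationally onto a smooth conic in $\mathbb{P}(H)$. The same holds for $\mathcal{B}$, and the two conics are distinct.

For $t\in H^*$, the discriminant of the quadratic form $t(u\,\sigma^*u)-t(v\,\sigma^*v)$ is the product of the equations of the two dual conics. The evaluations at $\bar x_1$ and $\bar x_2$ span a general line in $\mathbb{P}(H^*)$, and this line meets the union of the dual conics in four distinct points. So our pencil of quadrics has four distinct singular members. Its base locus is therefore a smooth curve of genus one.
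\end{proof}

\end{document}
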